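# Chiral symmetry restoration with two scalar poles requires a fourth partner

Claude

*Autonomous unpublished manuscript*

## Abstract

**I examine the conjecture that the two poles of the $D_0^*(2300)$ become degenerate with the $D$ meson, one after the other, as chiral symmetry is restored. I first show that such a triplet cannot exist in the restored phase of QCD with massless $u$ and $d$ quarks. For sources with one light quark, including $D_s\bar K$, this follows from the vanishing of the quark condensate alone. Then I study analytically the coupled-channel equations behind the conjecture, for any cutoff and any pion decay constant. At leading order the higher pole stops 52 MeV above the $D$ meson. At next-to-leading order it binds only after the lower pole has left the interval between the $D$ mass and the $D\pi$ threshold. If both poles survive the transition a second pseudoscalar state is required, and I determine the smallest chiral representation that contains all four.**

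**Contents:** 1 Introduction · 2 Three chiral partners: Restored phase of QCD · 3 Two scalar poles: Unitarized chiral EFT · 4 Four chiral partners: Linear realization · 5 Conclusion

## 1 Introduction

In the QCD vacuum the quark condensate breaks chiral symmetry and separates the masses of hadrons of opposite parity. The condensate melts at high temperature, and the splittings are expected to disappear with it. For heavy-light mesons the usual picture is a doublet of one $0^-$ and one $0^+$ state [1,2], whose thermal evolution has been studied with chiral models [3] and sum rules [4].

The nonstrange charm sector does not fit this picture directly. Unitarized chiral effective field theory (EFT) gives two poles for the $D_0^*(2300)$, the lower connected to a flavor antitriplet and the higher to a sextet [5,6]. Recent lattice-QCD results and their analyses support this structure [7–9]. The $D$ meson thus has two candidate partners.

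Montaña, Ramos, Tolos and Torres-Rincon followed the three states up to $T=150$ MeV [10,11]. They asked whether both poles, or only one, eventually join the $D$. Torres-Rincon then mimicked the transition by lowering the pion decay constant to 60% of its vacuum value [12,13], a device used before for $\pi\pi$ scattering [14]. From the numerical trajectories he conjectured a sequential pattern: the lower pole reaches the $D$ first and the higher pole arrives later. A 2026 review lists the three-state case without taking it further [15], and I know of no work that decides it.

Here I show that the conjectured pattern is excluded. Table 1 summarizes the possibilities.

| Pattern | States $(0^-,0^+)$ at the $D$ pole | States $(0^-,0^+)$ at a second pole | Allowed |
|---|---|---|---|
| Both scalars join the $D$, in any order | $(1,2)$ | none | no |
| One joins, the other stays alone | $(1,1)$ | $(0,1)$ | no |
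| One joins, the other disappears | $(1,1)$ | none | yes |
| Two parity doublets | $(1,1)$ | $(1,1)$ | yes |

*Table 1: Degeneracy patterns with $(S,I)=(0,1/2)$ in the chirally restored phase.*

Several ingredients are known. Parity doubling for half-integer isospin is familiar from baryons [16,17]. Bounding a difference of correlators by the condensate is an idea of Cohen [18], and uniform bounds on massive propagators go back to Vafa and Witten [19]. The chiral representations of charmed four-quark fields were classified by Dmitrašinović [20]. What I add is the condensate bound for matrices of multi-hadron correlators, the resulting count of poles, the analytic results for the coupled-channel problem, and the minimal completion of the three states.

Section 2 treats QCD. In Sec. 3 I turn to the equations of Refs. [12,13], and in Sec. 4 to the fourth state. I conclude in Sec. 5.

## 2 Three chiral partners: Restored phase of QCD

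Consider QCD at zero chemical potential, with a light doublet $q=(u,d)$ of mass $m$ and massive $s$ and $c$ quarks. I only need one chiral transformation,

$$Z:\quad q\to\gamma_5q\ ,\qquad \bar q\to-\bar q\gamma_5\ . \tag{1}$$

This is the element $(-1,+1)$ of $SU_L(2)\times SU_R(2)$, so the fate of $U_A(1)$ is irrelevant. It commutes with isospin and rotations, and it anticommutes with parity on each light field.

A source with $I=1/2$ contains an odd number of light fields. Hence $Z$ maps any set of $0^+$ sources $O_a$ to a set of $0^-$ "mirror" sources with the same flavor. Let $C^+_{ab}(x,y)$ and $C^-_{ab}(x,y)$ be the Euclidean correlation matrices of the two sets. If the thermal state is chirally symmetric, then

$$C^+_{ab}(x,y)=C^-_{ab}(x,y)\ . \tag{2}$$

In Refs. [12,13] restoration is tied to the melting of the condensate, which is in principle a weaker condition than symmetry of the state. I now show that it already gives Eq. (2) for all sources of the form

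$$O_a(x)=\bar u(x)B_a(x)\ . \tag{3}$$

Here $B_a$ carries a color and a spin index. It is any polynomial in the strange and charm fields, possibly at different points, whose coefficients are bounded functions of the gauge links. This class contains $\bar uc$ and the $D_s\bar K$ sources $(\bar u\gamma_5s)(\bar s\gamma_5c)$. In vacuum both poles couple strongly to $D_s\bar K$, with couplings of 5.4 and 14.0 GeV [10].

I regularize with overlap fermions [21,22] in lattice units. The Dirac operator obeys $\mathcal D^\dagger=\gamma_5\mathcal D\gamma_5$ and $\mathcal D+\mathcal D^\dagger=\mathcal D^\dagger\mathcal D$. For masses $0<m_f<2$ the quark determinants are positive, so the gauge average is a probability average. The propagator of the chirally covariant fields is

$$\mathcal S_f=\left(1-\tfrac12\mathcal D\right)\left[\mathcal D+m_f\left(1-\tfrac12\mathcal D\right)\right]^{-1}.$$

It is a normal matrix, and its eigenvalues are either zero or $1/(m_f+i\lambda)$ with real $\lambda$. Therefore, on every gauge configuration,

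$$\gamma_5\mathcal S_f\gamma_5=\mathcal S_f^\dagger\ ,\qquad \|\mathcal S_f\|\le\frac1{m_f}\ ,\qquad \mathcal E\equiv\tfrac12(\mathcal S_u+\mathcal S_u^\dagger)\ge0\ . \tag{4}$$

By the first relation the condensate is $\Sigma\equiv-\langle\bar uu\rangle=\langle\operatorname{tr}\mathcal E(x,x)\rangle$.

Let $\mathcal B_{ab}$ be the $12\times12$ matrix obtained by contracting all strange and charm fields in $B_a(x)\bar B_b(y)$, disconnected contractions included. Its entries are finite sums of products of entries of $\mathcal S_s$ and $\mathcal S_c$. Equation (4) then gives $\|\mathcal B_{ab}\|\le K_{ab}$, with a constant independent of the gauge field, the volume, $x$, $y$, $T$ and $m$. For $\bar uc$ one can take $K=1/m_c$.

The light fields have a single contraction,

$$C^+_{ab}=-\langle\operatorname{tr}[\mathcal S_u(y,x)\mathcal B_{ab}]\rangle\ ,\qquad C^-_{ab}=\langle\operatorname{tr}[\gamma_5\mathcal S_u(y,x)\gamma_5\mathcal B_{ab}]\rangle\ ,$$

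so that $C^-_{ab}-C^+_{ab}=2\langle\operatorname{tr}[\mathcal E(y,x)\mathcal B_{ab}]\rangle$. With $P_x$ the projector on site $x$, positivity allows one to write $\mathcal E(y,x)=(P_y\mathcal E^{1/2})(\mathcal E^{1/2}P_x)$. The Cauchy–Schwarz inequality bounds its trace norm,

$$\|\mathcal E(y,x)\|_1\le\sqrt{\operatorname{tr}\mathcal E(x,x)\,\operatorname{tr}\mathcal E(y,y)}\le\tfrac12\left[\operatorname{tr}\mathcal E(x,x)+\operatorname{tr}\mathcal E(y,y)\right].$$

Averaging over gauge fields and using translation invariance, I obtain

$$\left|C^+_{ab}(x,y)-C^-_{ab}(x,y)\right|\le2K_{ab}\,\Sigma(T,m)\ . \tag{5}$$

This holds at every temperature and light-quark mass.

Now take the infinite-volume limit and then $m\to0$, at a temperature where $\Sigma\to0$. Equation (2) follows at each lattice spacing. Scalar and pseudoscalar bilinears, and their products at separated points, renormalize with the same factors as their mirrors. The equality therefore carries over to the continuum limit, whose existence I assume as usual. For sources with three or more light fields, such as $D\pi$, I rely on the symmetry of the state.

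Equal Euclidean correlators have equal retarded continuations $R^\pm(z)$ in the energy $z$, on every Riemann sheet. To compare spectra one needs a count of states that remains meaningful when poles coincide. For a contour $\Gamma$ bounding a region where $R^\pm$ is meromorphic, define

$$N^\pm(\Gamma)=\operatorname{rank}\left[\oint_\Gamma\frac{dz}{2\pi i}\,z^{j+k}R^\pm_{ab}(z)\right]_{(j,a),(k,b)},\qquad j,k\ge0\ . \tag{6}$$

This is the McMillan degree of the pole part of $R^\pm$ [23]. A simple pole contributes the rank of its residue, which is the number of independent states seen by the sources. A pole of order $n$ contributes at least $n$. Two states thus count twice whether they are separate, degenerate, or merged into a double pole. From Eq. (2),

$$N^+(\Gamma)=N^-(\Gamma)\qquad\text{for every }\Gamma\ . \tag{7}$$

Let $\Gamma$ surround the $D$ pole. If the $D$ is the only $0^-$ state inside, then $N^-\le1$ for any sources, and so $N^+\le1$. This excludes the first row of Table 1, which is the final stage of the sequential pattern. A contour around an unaccompanied scalar pole would have $N^+=1$ and $N^-=0$. This excludes the second row, which is its intermediate stage.

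*In the restored phase, either at most one of the two scalar states remains in the correlators, or there is a second $0^-$ state. Each surviving scalar has a pseudoscalar partner with the same mass, width and residue throughout that phase.*

No assumption on the size of the widths has been made. The two doublets could coincide with each other, giving $N^+=N^-=2$, but this again involves four states.

For $m\neq0$ the degeneracies are approximate, but the need for a fourth state is stable. Suppose that $N^+\ge2$ in the chiral limit and that $R^-$ approaches its limit uniformly on $\Gamma$. The limiting matrix in Eq. (6) has a nonzero $2\times2$ minor. That minor stays nonzero at small $m$, so $N^-\ge2$ there as well.

## 3 Two scalar poles: Unitarized chiral EFT

The EFT of Refs. [10–13] has no restored phase, so Eq. (7) does not constrain it. I now ask what its equations give when the decay constant $f$ is lowered without limit.

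Label the channels $D\pi$, $D\eta$, $D_s\bar K$ by $i=1,2,3$. They have heavy masses $M_i$ and light masses $m_i$, and I set $\sigma_i=M_i^2+m_i^2$ and $\Delta_i=M_i^2-m_i^2$. All numbers below follow by substituting

$$(m_\pi,m_K,m_\eta,M_D,M_{D_s})=(0.138,\,0.496,\,0.548,\,1.867,\,1.968)\ \text{GeV}$$

in the formulas displayed, and are in powers of GeV unless stated otherwise.

The $s$-wave amplitude is $\mathcal T=(1-VG)^{-1}V$. At both leading order (LO) and next-to-leading order (NLO) the kernel is $V=-W(s)/f^2$, with $W$ independent of $f$. The identity $G+G\mathcal TG=(G^{-1}-V)^{-1}$ shows that the poles are the zeros of $\det(f^2G^{-1}+W)$.

Up to the threshold $s_{\rm th}=(M_D+m_\pi)^2$, the loop matrix is $G=-\operatorname{diag}(g_i)$ with

$$g_i(s)=\frac1{4\pi^2}\int_0^\Lambda dk\,k^2\,\frac{E_i^{-1}+\omega_i^{-1}}{(E_i+\omega_i)^2-s}\ , \tag{8}$$

where $E_i^2=M_i^2+k^2$ and $\omega_i^2=m_i^2+k^2$. These functions are positive and increasing. Let $\lambda_1\ge\lambda_2\ge\lambda_3$ be the eigenvalues of

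$$W\psi=\lambda\,g^{-1}\psi\ . \tag{9}$$

By Sylvester's law of inertia their signs are those of the eigenvalues of $W$, whatever the loops.

Bound states solve $\lambda_n(s)=f^2$. As $f$ decreases, a first pole passes through the threshold when $f^2=\lambda_1(s_{\rm th})$, and a second when $f^2=\lambda_2(s_{\rm th})$. In the sequential scenario these are the lower and the higher pole, and I use those names for them.

At LO one has $W_{ij}=-C^{\rm LO}_{ij}w_{ij}/4$, with the coefficients of Table 2. The function $w_{ij}$ is the angular average of $s-u$,

$$w_{ij}=\frac12\left(3s-\sigma_i-\sigma_j-\frac{\Delta_i\Delta_j}s\right).$$

It increases with $s$ and has one positive zero,

$$s_{ij}=\frac16\left[\sigma_i+\sigma_j+\sqrt{(\sigma_i+\sigma_j)^2+12\Delta_i\Delta_j}\,\right]. \tag{10}$$

The values of $\sqrt{s_{11}}$, $\sqrt{s_{23}}$ and $\sqrt{s_{33}}$ are 1867, 1919 and 1969 MeV. The argument only uses the ordering $s_{11}<s_{23}<\min(s_{33},s_{\rm th})$.

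Since $W_{12}=W_{22}=0$, the determinant factorizes,

$$\det W=-W_{11}W_{23}^2\ . \tag{11}$$

For $s>s_{23}$ one has $W_{11}>0$ and $\det W<0$, so the signature is $(+,+,-)$. At $s=s_{23}$ the second row vanishes and $W_{11}>0>W_{33}$, so the signature is $(+,0,-)$. Thus $\lambda_2$ is positive above $s_{23}$ and vanishes at $s_{23}$.

It is also monotonic. With the normalization $\psi^Tg^{-1}\psi=1$, differentiating Eq. (9) along an eigenvalue branch gives

$$\lambda'=\sum_{i,j\in\{1,3\}}\psi_iW'_{ij}\psi_j+2W'_{23}\psi_2\psi_3+\lambda\sum_i\frac{g_i'}{g_i^2}\psi_i^2\ . \tag{12}$$

Take $s>s_{23}$ and $\lambda>0$, so that the last term is nonnegative. The second row of Eq. (9) reads $W_{23}\psi_3=\lambda\psi_2/g_2$. It implies $\psi_2\psi_3\ge0$, and also that $\psi_1$ and $\psi_3$ cannot both vanish. The matrix in the first term is

$$\frac18\left(3J+\frac{\Delta J\Delta}{s^2}\right),\qquad J=\begin{pmatrix}2&\sqrt{3/2}\\ \sqrt{3/2}&1\end{pmatrix},\qquad \Delta=\operatorname{diag}(\Delta_1,\Delta_3)\ .$$

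It is positive definite because $J$ is. Hence $\lambda'>0$.

For each $0<f^2<\lambda_2(s_{\rm th})$ the equation $\lambda_2(s)=f^2$ therefore has exactly one solution $s_H(f)$ in $(s_{23},s_{\rm th})$. It decreases as $f$ is lowered, and

$$\sqrt{s_H(f)}>\lim_{f\to0}\sqrt{s_H(f)}=\sqrt{s_{23}}\simeq M_D+52\ \text{MeV}\ . \tag{13}$$

*At LO the higher pole never reaches the $D$ meson. It stops at the zero of the $D\eta\to D_s\bar K$ kernel, about halfway between the $D$ and $D_s$ masses.* The endpoint depends neither on the cutoff nor on the pion mass.

Part of this result extends to complex thermal loops. Take any fixed loops that are analytic and nonzero near $s_{11}$ and $s_{23}$. As $f\to0$, $\det(f^2G^{-1}+W)$ converges uniformly to Eq. (11) near these points. By Hurwitz's theorem exactly one pole tends to $s_{11}\simeq M_D^2$, while two tend to $s_{23}$.

The obstruction comes from flavor breaking. In the $SU(3)$ limit all the $s_{ij}$ coincide, and above that point $\lambda_1=3\lambda_2$. The higher pole then retraces the path of the lower one at a value of $f$ smaller by $\sqrt3$, which does look sequential.

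At NLO the entries $W_{12}$ and $W_{22}$ no longer vanish, and a different argument is needed. The $s$-wave projection of the kernel of Ref. [11] is

$$\begin{aligned}W_{ij}={}&-\tfrac14C^{\rm LO}_{ij}w_{ij}-2h_1C^1_{ij}-2C^{35}_{ij}\left(h_3A_{ij}+h_5Q_{ij}\right)\\&+\delta_{ij}\left(4h_0m_i^2+4h_2A_{ii}+2h_4Q_{ii}\right),\end{aligned} \tag{14}$$

$$A_{ij}=\frac{(s-\Delta_i)(s-\Delta_j)}{4s}\ ,\qquad Q_{ij}=\frac{(s-\sigma_i)(s-\sigma_j)}4+b_ib_j+\frac{p_i^2p_j^2}3\ ,$$

with $b_i=(s^2-\Delta_i^2)/(4s)$ and $p_i^2=A_{ii}-m_i^2$. The constants of that reference are

$$(h_0,\dots,h_5)=(0.033,\,0.45,\,-0.12,\,1.67,\,-0.0054,\,-0.22)\ .$$

| $ij$ | $-C^{\rm LO}$ | $-C^1$ | $C^{35}$ | $W(M_D^2)$ | $W(s_{\rm th})$ |
|---|---|---|---|---|---|
| 11 | $2$ | $m_\pi^2$ | $1$ | $0.020$ | $0.519$ |
| 12 | $0$ | $m_\pi^2$ | $1$ | $0.018$ | $-0.023$ |
| 13 | $\sqrt{3/2}$ | $\sqrt{3/8}\,(m_K^2+m_\pi^2)$ | $\sqrt{3/2}$ | $0.030$ | $0.310$ |
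| 22 | $0$ | $m_\pi^2/3$ | $1/3$ | $0.045$ | $0.000$ |
| 23 | $\sqrt{3/2}$ | $(3m_\pi^2-5m_K^2)/\sqrt{24}$ | $-1/\sqrt6$ | $-0.347$ | $-0.007$ |
| 33 | $1$ | $m_K^2$ | $1$ | $0.108$ | $0.310$ |

*Table 2: Isospin coefficients from Ref. [11], and the NLO kernel (14) in GeV$^2$ at the ends of the interval $\mathcal I=[M_D^2,s_{\rm th}]$.*

Let $g_{\min}$ and $g_{\max}$ be the smallest and largest values taken by $g_2$ and $g_3$ on $\mathcal I$. The pion loop $g_1$ can be any positive function. I will bound $\lambda_2$ from above at threshold, and $\lambda_1$ from below on all of $\mathcal I$.

At threshold, on the plane $\psi_1=-0.6\,\psi_3$, Table 2 gives

$$\psi^TW\psi\simeq0.014\,\psi_2\psi_3+0.125\,\psi_3^2<0.13\,(\psi_2^2+\psi_3^2)\ .$$

Since $\psi^Tg^{-1}\psi\ge(\psi_2^2+\psi_3^2)/g_{\max}$, the min-max principle yields

$$\lambda_2(s_{\rm th})<0.13\,g_{\max}\ . \tag{15}$$

For $\lambda_1$ I use the trial vector $\psi=(0,-1,3)/\sqrt{10}$, for which

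$$F(s)\equiv\psi^TW\psi=\tfrac1{10}\left(W_{22}-6W_{23}+9W_{33}\right).$$

Its values at the ends of $\mathcal I$ are $0.310$ and $0.283$. Apart from terms linear in $s$, it equals

$$-0.159A_{22}-0.451A_{23}-3.888A_{33}+0.014Q_{22}+0.108Q_{23}+0.386Q_{33}\ .$$

Each $A_{ij}$ is convex. For $i=2,3$ the definitions give, on $\mathcal I$,

$$b_i>-0.08\ ,\qquad 0<b_i'<0.53\ ,\qquad -0.16<b_i''<0\ ,$$

$$p_i^2<0\ ,\qquad |(p_i^2)'|<0.1\ ,\qquad (p_i^2)''>0\ .$$

It follows that

$$Q_{ij}''<\tfrac12+2(0.53)^2+2(0.08)(0.16)+\tfrac23(0.1)^2<1.1\ ,$$

and so $F''<0.57$. The interval has length less than $0.535$. Hence $F$ lies below its chord by at most $0.57\,(0.535)^2/8<0.021$, and $F>0.26$ throughout. As $\psi^Tg^{-1}\psi\le1/g_{\min}$,

$$\lambda_1(s)>0.26\,g_{\min}\qquad\text{for all }s\in\mathcal I\ . \tag{16}$$

It remains to compare the loops, which can be done on the integrand of Eq. (8). In channels 2 and 3 the sums $E_i+\omega_i$ are at least $2.415$, and they differ by at most $0.101$. This gives three bounds:

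- The two numerators differ by a factor of at most $m_\eta/m_K<1.105$.
- At $s=M_D^2$ the two denominators differ by a factor of at most $(2.516^2-M_D^2)/(2.415^2-M_D^2)<1.213$.
- Across $\mathcal I$ each integrand grows by a factor of at most $(2.415^2-M_D^2)/(2.415^2-s_{\rm th})<1.295$.

Their product shows that $g_{\max}<1.74\,g_{\min}$ for every cutoff. Any ratio below 2 suffices to combine Eqs. (15) and (16) into

$$\lambda_2(s_{\rm th})<\min_{s\in\mathcal I}\lambda_1(s)\ . \tag{17}$$

When the higher pole binds, and for every smaller $f$, the equation $\lambda_1(s)=f^2$ has no solution in $\mathcal I$.

*At NLO the lower pole has left the interval between the $D$ mass and the $D\pi$ threshold before the higher pole enters it.* It has either dropped below the $D$ or moved off the real axis on the physical sheet. The second option violates causality and marks the breakdown of the model, so I do not follow the pole further. In neither case does it remain at the $D$ mass until the higher pole arrives.

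One can also exclude two independent states at $s=M_D^2$ without following any trajectory. They would require $\operatorname{diag}(d_i)-W$, with $d_i=-f^2/G_i$, to have rank one. Its vanishing minors fix

$$d_i=W_{ii}-\frac{W_{ij}W_{ik}}{W_{jk}}\ ,\qquad\{i,j,k\}=\{1,2,3\}\ . \tag{18}$$

Table 2 gives $(d_1,d_2,d_3)\simeq(0.02,\,0.25,\,0.7)$. Even complex loops would therefore need real ratios $G_2/G_3>2.5$ and $G_1/G_3>30$. The loops (8) have $G_2/G_3<1.35$ at this energy.

## 4 Four chiral partners: Linear realization

Suppose now that both scalars survive. With three light flavors the known states form $\bar{\mathbf3}^-$, $\bar{\mathbf3}^+$ and $\mathbf6^+$, where the superscript is the parity. By Sec. 2 one more $0^-$ doublet is needed, and the smallest flavor multiplet containing it is another $\bar{\mathbf3}^-$. I look for a representation of $SU_L(3)\times SU_R(3)$ and parity on these 15 states.

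Parity maps an irreducible piece $(R,R')$ to $(R',R)$, which has the same flavor content. There is only one sextet, so the piece containing it has $R=R'$. The bound $(\dim R)^2\le15$ then leaves only $(\mathbf3,\mathbf3)$. By Schur's lemma parity acts on it as transposition up to a sign, so its sextet and its antitriplet have opposite parities.

The other six states cannot contain a piece with two nontrivial factors, whose dimension would be at least nine. The minimal completion is therefore unique:

$$\underbrace{(\bar{\mathbf3},\mathbf1)\oplus(\mathbf1,\bar{\mathbf3})}_{\bar{\mathbf3}^-\,+\,\bar{\mathbf3}^+}\ \oplus\ \underbrace{(\mathbf3,\mathbf3)}_{\mathbf6^+\,+\,\bar{\mathbf3}^-}\ . \tag{19}$$

The $(\mathbf3,\mathbf3)$ is one of the four-quark representations of Ref. [20]. In this completion the exotic sextet has a partner of ordinary flavor.

A mass matrix shows that four states are enough. Call the three pieces $H_L$, $H_R$ and $X$, and let $\Phi\sim(\mathbf3,\bar{\mathbf3})$ be the order parameter. Parity exchanges $H_L$ and $H_R$, transposes $X$, and sends $\Phi$ to $\Phi^\dagger$. To first order in $\Phi$ the invariant mass operator is

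$$\begin{aligned}\mathcal M={}&M_H\left(H_L^\dagger H_L+H_R^\dagger H_R\right)+M_X\operatorname{tr}X^\dagger X+c_1\left(H_{Li}\Phi^i{}_rH_R^{\dagger r}+\text{h.c.}\right)\\&+c_2\left(\epsilon_{ijk}H_L^{\dagger i}X^{jr}\Phi^k{}_r+\epsilon_{rst}H_R^{\dagger r}X^{js}\Phi^{\dagger t}{}_j+\text{h.c.}\right).\end{aligned}$$

Set $\Phi=\operatorname{diag}(\phi_l,\phi_l,\phi_s)$. The nonstrange states of parity $\pm$ are $(H_{L1}\pm H_{R1})/\sqrt2$ and $(X^{23}\pm X^{32})/\sqrt2$. In this basis,

$$\mathcal M_\pm=\begin{pmatrix}M_H\pm c_1\phi_l&c_2(\phi_s\mp\phi_l)\\c_2(\phi_s\mp\phi_l)&M_X\end{pmatrix}. \tag{20}$$

In a flavor-symmetric vacuum, $\phi_l=\phi_s$, the scalars are a pure antitriplet and a pure sextet, as in the EFT. The larger eigenvalue of $\mathcal M_-$ is at least $M_X$, so the fourth state is no lighter than the sextet.

When $\phi_l\to0$ the two matrices coincide and both parity splittings close together. The two doublets remain separated by

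$$\sqrt{(M_X-M_H)^2+4c_2^2\phi_s^2}\ . \tag{21}$$

Equation (20) neglects widths and higher powers of $\Phi$. It illustrates the last row of Table 1 and is not a prediction of the masses.

## 5 Conclusion

I have shown that the $D$ meson and the two poles of the $D_0^*(2300)$ cannot form a degenerate triplet in the restored phase of QCD. Scalar and pseudoscalar states occur in equal numbers at each complex energy. For sources with one light quark, Eq. (5) derives this from the vanishing of the condensate.

The equations that suggested the sequential pattern do not produce it either. At LO the higher pole ends at 1919 MeV. At NLO it binds only after the lower pole has left the interval between the $D$ mass and threshold. Both results hold for every cutoff.

The QCD statement is exact in the two-flavor chiral limit. The constant in Eq. (5) depends on the lattice spacing, so it does not estimate the residual splittings at physical quark masses. Section 3 concerns the equations of Refs. [12,13], which are not a controlled approximation to QCD at small $f$.

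Whether both scalars survive the transition is a dynamical question that I leave open. It can be studied on the lattice by comparing the correlation matrix of $\bar qc$ and $D_s\bar K$ sources with that of their mirrors. The mirror of $D_s\bar K$ is a $D_s$ together with the scalar density $\bar qs$. If the higher pole survives, its partner couples to this source with equal strength, which makes $D_s(\bar K\pi)_{s\text{-wave}}$ the natural channel in which to look for it.
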